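\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bP}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fn}{\mathfrak n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sq}{Sq}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{The Chow ring of the Classifying Space of a\\ Projective Symplectic Group of Odd Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
ABSTRACT. We give generators and relations for the integral Chow ring of $BPSp(2n)$ for every odd $n$, over any field of characteristic not $2$. More generally, we do this for any product of symplectic groups modulo the diagonal $\mu_2$, provided one factor has odd rank. For $PSp(2n,\C)$ with $n\geq 3$ odd, the class map to integral cohomology is neither injective nor surjective, and we determine its kernel. The kernel consists of pushforwards of Weyl invariants from a conic, and such a pushforward is zero exactly when a Hessian of the invariant vanishes mod $2$.
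\end{quote}
}

All groups below are split algebraic groups over a field of characteristic not $2$. We write $Sp(2n)$ for the symplectic group of a $2n$-dimensional space and $PSp(2n)$ for $Sp(2n)/\mu_2$.

The Chow ring $CH^*BG$, as defined by Totaro \cite{Totaro}, is the ring of characteristic classes of $G$-torsors with values in Chow groups. For $G=PSp(2n)$ these are the characteristic classes of Azumaya algebras of degree $2n$ with symplectic involution. The ring is known for $PSp(2)=SO(3)$ and $PSp(4)=SO(5)$ \cite{Rahul} \cite{Totaro}. To our knowledge it has not been computed for any $n\geq 3$. We compute it for all odd $n$.

Let $q_2,\ldots,q_n$ be variables. For $I\subset\{2,\ldots,n\}$ put $q_I=\prod_{i\in I}q_i$, and likewise $s_I=\prod_{i\in I}s_i$. Every $f\in\F_2[q_2,\ldots,q_n]$ is uniquely a sum $\sum_I f_I(q_2^2,\ldots,q_n^2)\,q_I$, and we set
$$\tau(f)=\sum_I f_I(s_2,\ldots,s_n)\,t_I .$$
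Let $\nu_k$ be the Newton polynomial which expresses the $k$-th power sum of $n$ variables in their elementary symmetric functions $q_1,\ldots,q_n$, reduced mod $2$ and with $q_1=0$. Thus $\nu_3=q_3$, and $\nu_5=q_5+q_2q_3$ if $n\geq 5$.

\begin{theorem}\label{main}
Let $n$ be odd. Then $CH^*BPSp(2n)$ is the commutative ring with generators
$$c_2,\quad c_3,\quad s_i\ (2\leq i\leq n),\quad y_I,\ t_I\ \ (I\subset\{2,\ldots,n\})$$
in codimensions $2$, $3$, $4i$, $2\sum_{i\in I}i$ and $2\sum_{i\in I}i-1$, and relations
\begin{equation}\label{rel}
\begin{gathered}
y_\emptyset=2,\qquad t_\emptyset=0,\qquad y_Iy_J=2\,s_{I\cap J}\,y_{I\triangle J},\\
c_3y_I=c_3t_I=y_It_J=t_It_J=0,
\end{gathered}
\end{equation}
$$\tau(\nu_3)=\tau(\nu_5)=\cdots=\tau(\nu_{2n-1})=0 .$$
\end{theorem}

Here $\triangle$ is symmetric difference. Taking $I=\emptyset$ gives $2c_3=2t_J=0$, so the last relations make sense. For $PSp(6)$ they say $t_{\{3\}}=t_{\{2,3\}}=0$, which leaves the single class $t_{\{2\}}$ in codimension $3$.

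The proof passes through a larger family of groups, and computes their Chow rings as well.

\begin{theorem}\label{general}
Let $G=(Sp(2n_0)\times\cdots\times Sp(2n_r))/\mu_2$, with $\mu_2$ embedded diagonally and $n_0$ odd. Let
$$\Lambda=\{(b,i)\mid 0\leq b\leq r,\ 1\leq i\leq n_b\}-\{(0,1)\}.$$
Then $CH^*BG$ has generators $c_2$, $c_3$, $s_\lambda$ $(\lambda\in\Lambda)$ and $y_I$, $t_I$ $(I\subset\Lambda)$. The relations are \eqref{rel} and
$$\tau(\nu_{b,k})=0\qquad(0\leq b\leq r,\ k\mbox{ odd},\ k<2n_b).$$
Here $\nu_{b,k}$ is the $k$-th Newton polynomial mod $2$ in $q_{b,1},\ldots,q_{b,n_b}$, with $q_{0,1}=0$. The map $\tau$ and the codimensions are as before, with $(b,i)$ counting as $i$.
\end{theorem}

This includes the complex form $(SL(2)\times Sp(2m))/\mu_2$ of the group $Sp(1)Sp(m)$ for every $m$, and all the groups $SL(2)^{r+1}/\mu_2$. For $SL(2)^2/\mu_2=SO(4)$ it recovers Pandharipande's computation \cite{Rahul}.

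The classes $t_I$ have no counterpart for $O(n)$ or $SO(n)$, and ordinary cohomology does not see them.

\begin{theorem}\label{class}
Over $\C$, for $G$ as in Theorem \ref{general}, the kernel of the class map $CH^*BG\to H^*(BG,\Z)$ is the ideal generated by the $t_I$. For $G=PSp(2n)$ with $n\geq 3$ odd, this kernel is nonzero in codimension $3$, and the class map is not surjective, even modulo torsion. Moreover $CH^*BPSp(2n)$ is then not generated by Chern classes of representations.
\end{theorem}

Integral Chow rings of classifying spaces are known for rather few simple groups. Besides the special linear, symplectic and orthogonal groups (see \cite{MV}), there are computations for $PGL(p)$ with $p$ prime \cite{Vezzosi} \cite{Vistoli}, for $G_2$ and $Spin(7)$ \cite{Guillot}, and for $Spin(8)$ \cite{Molina}. For larger spin groups, recent work concerns the image in the Chow ring of a maximal torus; see \cite{Baek}. The closest precedent for our $t_I$ is the homologically trivial codimension $3$ class for $Spin(7)$ which appears in \cite{Guillot}. The mod $2$ cohomology of $BPSp(2n)$ for odd $n$ was found by Kono \cite{Kono}; we do not use it.

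We do not treat $PSp(2n)$ for even $n$. Our argument needs a subgroup with a factor $SL(2)$ whose homogeneous space has odd Euler characteristic, and this is where the parity of $n$ enters.

\section{Outline of the Proof}

The stabilizer in $PSp(2n)$ of a nondegenerate plane $U$ is the group $K=(SL(U)\times Sp(2n-2))/\mu_2$. It acts on the conic $C=\bP(U)$, and the $K$-equivariant Chow ring of $C$ is a polynomial ring. Pushing forward from $C$ attaches two classes to each Weyl invariant $f$. The class $y(f)$ restricts to $2f$ on the maximal torus, and the class $t(f)$ restricts to zero.

Section 2 collects standard facts and constructs a transfer from $CH^*BK$ to $CH^*BG$. Section 3 computes the Weyl invariants.

In section 4 we show that $CH^*BK$ is generated by Chern classes and the classes $y(f)$ and $t(f)$. We use the stratification method of Vezzosi \cite{Vezzosi} and Molina Rojas and Vistoli \cite{MV}, but we work modulo cycles coming from $C$, in the spirit of Vishik's isotropic Chow groups \cite{Vishik}. The difficult stratum then contributes nothing.

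Section 5 decides when $t(f)=0$. Although $t(f)$ vanishes on the torus, its Steenrod operations involve classes $y(h)$ which do not. From these we recover all the second derivatives of $f$ mod $2$.

In section 6 we descend from $K$ to $G$ and prove Theorem \ref{general}, of which Theorem \ref{main} is the case $r=0$. Section 7 proves Theorem \ref{class}.

\section{Basic notation and results}

We use equivariant Chow groups as in \cite{Totaro} \cite{EIT}, so that $CH^*B\Gamma=CH^*_\Gamma(pt)$. They are homotopy invariant, have a right exact localization sequence, and satisfy $CH^*_\Gamma(\Gamma\times^HY)=CH^*_H(Y)$. The ring $CH^*BH$ is unchanged when $H$ is replaced by its semidirect product with a split unipotent group, and $CH^1BH$ is the character group of $H$. We also need the following.

\begin{itemize}
\item[(A)] If $L$ is a special reductive group, with maximal torus $T$ and Weyl group $W$, then $CH^*BL=(CH^*BT)^W$ \cite{EGchar}. An extension of $\Gm$ by a product of symplectic groups is special.

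\item[(B)] If a torus $T$ acts on a smooth projective variety $X$ with isolated rational fixed points, the pushforward of $\beta\in CH^*_T(X)$ to $CH^*BT$ is $\sum_{P\in X^T}\beta|_P/c_{top}(T_PX)$ \cite{EGloc}.

\item[(C)] $CH^*BPGL(2)=\Z[d_2,d_3]/(2d_3)$, where the $d_i$ are the Chern classes of the adjoint representation \cite{Rahul} \cite{MV}. The ring $CH^*B(\mu_2^l)/2$ is the polynomial ring on the first Chern classes of the $l$ basic characters \cite{Totaro}.

\item[(D)] On Chow rings mod $2$ of smooth quasi-projective varieties there is a natural ring homomorphism $\Sq$, the total Steenrod operation, with $\Sq(x)=x+x^2$ on divisors. For a smooth projective morphism $g$ it satisfies
$$\Sq(g_*\beta)=g_*\big(\Sq(\beta)\,c(T_g)^{-1}\big)$$
\cite{Brosnan}. By approximation the same holds equivariantly. Infinite sums are read one degree at a time.
\end{itemize}

The next lemma is an algebraic form of the Becker--Gottlieb transfer \cite{BG} for a quaternionic projective space. A transfer of this kind for the normalizer of a maximal torus is due to Totaro; see \cite{Vezzosi}.

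\begin{lemma}\label{transfer}
Let $V$ be a symplectic space of dimension $2l$, let $\Omega\subset Gr(2,V)$ be the open set of nondegenerate planes, and let $\Gamma\to PSp(V)$ be a homomorphism. For each smooth projective $\Gamma$-variety $X$ there is a $CH^*_\Gamma(X)$-linear map of degree zero
$$\Tr:CH^*_\Gamma(X\times\Omega)\to CH^*_\Gamma(X)$$
with $\Tr(1)=l$. It commutes with restriction to subgroups, with pullback and pushforward in $X$, and mod $2$ with $\Sq$. If $\Gamma$ is a torus mapping onto the diagonal torus and $X$ is a point, then $\Tr(\beta)$ is the sum of the restrictions of $\beta$ to the $l$ nondegenerate coordinate planes.
\end{lemma}

\begin{proof}
The complement of $\Omega$ in $Gr=Gr(2,V)$ is the smooth divisor $D$ of isotropic planes. Let $\mathcal T=T_{Gr}(-\log D)$ and $\varepsilon=c_{top}(\mathcal T)$. The canonical exact sequence $0\to\mathcal O_D\to\mathcal T|_D\to T_D\to 0$ shows that $\varepsilon|_D=0$. So $\varepsilon$ kills every class supported on $X\times D$, and we may define
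$$\Tr(\beta)=pr_{X*}(\tilde\beta\,\varepsilon),$$
where $\tilde\beta$ is any extension of $\beta$ to $X\times Gr$. Linearity and the compatibilities with subgroups and with maps in $X$ follow from the projection formula and base change.

By the splitting principle $\Sq(\varepsilon)=\varepsilon\,c(\mathcal T)$. Hence (D) gives
$$\Sq\Tr(\beta)=pr_{X*}\big(\Sq(\tilde\beta)\,c(\mathcal T)\,c(T_{Gr})^{-1}\,\varepsilon\big).$$
The class multiplying $\varepsilon$ is an extension of $\Sq(\beta)$, so this is $\Tr\Sq(\beta)$.

For a torus apply (B). The fixed points on $D$ contribute nothing, and at a fixed point in $\Omega$ the class $\varepsilon$ cancels the denominator. In particular $\varepsilon$ has degree $l$, so $\Tr(1)=l$ for every $\Gamma$.
\end{proof}

\section{The Weyl invariants}

From now on $G=(Sp(V_0)\times\cdots\times Sp(V_r))/\mu_2$, where $\dim V_b=2n_b$ and $n=n_0$ is odd. Put $m=n_0+\cdots+n_r-1$. Partition $\{0,\ldots,m\}$ into blocks $B_0,\ldots,B_r$ of sizes $n_0,\ldots,n_r$ with $0\in B_0$, and write $V_b=\bigoplus_{j\in B_b}U_j$ as an orthogonal sum of planes. Let $\pm x_j$ be the weights of the diagonal torus on $U_j$, and let $T$ be the image of this torus in $G$.

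The characters of $T$ are the integral combinations of the $x_j$ with even coefficient sum. So
$$CH^*BT=\Z[u,a_1,\ldots,a_m],\qquad u=2x_0,\quad a_j=x_j-x_0 .$$
We write $\alpha_T$ for the restriction of a class $\alpha$ to $T$. Put
$$\chi_j=x_j^2-x_0^2=a_j(a_j+u).$$

The Weyl group is generated by the sign changes and the group $\Sigma$ of permutations preserving each block. For $j\geq1$, changing the sign of $x_j$ sends $a_j$ to $-a_j-u$, so the invariants of these $m$ reflections form $\Z[u,\chi_1,\ldots,\chi_m]$. Changing the sign of $x_0$ negates $u$ and fixes the $\chi_j$. The ring of Weyl invariants is therefore
$$R_G=\Z[u^2,\chi_1,\ldots,\chi_m]^\Sigma .$$

The transposition of $0$ and $l$ sends $u$ to $u+2a_l$. Thus $\Sigma$ fixes $u$ mod $2$, and it acts linearly on the $\chi_j$. In particular it preserves
$$A=\F_2[u^2,\chi_1,\ldots,\chi_m],\qquad A_0=\F_2[u^2,\chi_1^2,\ldots,\chi_m^2],\qquad A_1=A_0+\sum_jA_0\chi_j .$$
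The ring $A$ is free over $A_0$ on the squarefree monomials in the $\chi_j$. It follows that $A_1$ is the set of $f\in A$ with $\partial^2f/\partial\chi_i\partial\chi_j=0$ for all $i$ and $j$.

Let $p=\sum_{j\in B_0}x_j^2$ and $z_j=x_j^2-np$ for $0\leq j\leq m$. Then
$$4p=nu^2+4\sum_{l\in B_0}\chi_l,\qquad z_j=\chi_j-n\sum_{l\in B_0}\chi_l+\frac{1-n^2}{4}\,u^2 .$$
Since $n^2\equiv1$ mod $8$, the class $z_j$ is integral, and mod $2$ it is a linear form in the $\chi_l$. Also $4p\equiv u^2$ mod $2$. Let $q_{b,i}$ be the $i$-th elementary symmetric function of the $z_j$ with $j\in B_b$. The element $q_{0,1}=(1-n^2)p$ is an even multiple of $4p$, so $\nu_{b,k}=\sum_{j\in B_b}z_j^k$ in $A$.

\begin{lemma}\label{invariants}
\begin{enumerate}
\item[(i)] $R_G$ is the polynomial ring over $\Z$ on $4p$ and the $q_\lambda$, $\lambda\in\Lambda$.
\item[(ii)] $A^\Sigma=R_G/2$ and $A_0^\Sigma=\F_2[u^2,q_\lambda^2\mid\lambda\in\Lambda]$.
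\item[(iii)] $A_1^\Sigma$ is generated as an $A_0^\Sigma$-module by $1$ and the $\nu_{b,k}$ with $k$ odd and $k<2n_b$.
\end{enumerate}
\end{lemma}

\begin{proof}
With $2$ inverted, $R_G$ consists of the block-symmetric polynomials in the $x_j^2=z_j+np$, so it is generated by $4p$ and the $q_\lambda$.

Now localize at $2$. Then $\Z_{(2)}[u^2,\chi_1,\ldots,\chi_m]=\Z_{(2)}[4p]\otimes\Sym M$, where $M$ is the span of the $\chi_j$. The module $M$ is also spanned by the elements $z_j'=x_j^2-p/n$, with the one relation $\sum_{j\in B_0}z_j'=0$. So $M$ is a quotient of the permutation module $\widetilde M$ on $\{0,\ldots,m\}$. Since $n$ is a unit, the quotient map splits $\Sigma$-equivariantly. Hence $\Sym\widetilde M\to\Sym M$ is surjective on the invariants of any subgroup of $\Sigma$, both over $\Z_{(2)}$ and over $\F_2$.

The difference $z_j-z_j'$ is an even multiple of $4p$ independent of $j$. So $4p$ and the $q_\lambda$ generate $R_G$ at the prime $2$ as well, and they generate $A^\Sigma$. There are $m+1$ of them, so they are algebraically independent in $R_G$. This gives (i). The map $R_G/2\to A$ is injective because a ring of invariants is a saturated subgroup, which gives the first half of (ii). The second half follows by squaring the $\chi_j$.

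In the same way, for $j\in B_b$, the invariants in $A_0$ of the stabilizer of $j$ are generated over $A_0^\Sigma$ by $1,z_j^2,\ldots,z_j^{2n_b-2}$. Now $A_1=A_0\oplus(A_0\otimes M)$, and an invariant of $A_0\otimes M$ lifts to an invariant of $A_0\otimes\widetilde M$. So it has the form $\sum g_jz_j$ with $g_j\in A_0$ and $g_{w(j)}=w(g_j)$ for all $w\in\Sigma$. Expanding one $g_j$ from each block in powers of $z_j^2$ gives (iii).
\end{proof}

We will also restrict to a finite subgroup. Identify each $U_j$ with $U=U_0$. This gives a subgroup $PGL(U)\times\mu_2^m\subset G$, in which the $j$-th copy of $\mu_2$ acts on $U_j$ by scalars. Let $E=E_0\times\mu_2^m$, where $E_0\subset PGL(U)$ is the Klein four-group generated by $\mathrm{diag}(1,-1)$ and the exchange of the two coordinates. By (C),
$$CH^*BE/2=\F_2[\xi_1,\xi_2,\eta_1,\ldots,\eta_m].$$
We write $\alpha_E$ for the image of a class $\alpha$ in this ring.

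As a representation of $E_0$, $\End U$ is the sum of the four characters. We have
$$X(X+\xi_1)(X+\xi_2)(X+\xi_1+\xi_2)=X^4+\delta_2X^2+\delta_3X,$$
where $\delta_2=\xi_1^2+\xi_1\xi_2+\xi_2^2$ and $\delta_3=\xi_1\xi_2(\xi_1+\xi_2)$. This polynomial is additive in $X$. Let $\zeta_j$ be its value at $\eta_j$. The elements $\delta_2,\delta_3,\zeta_1,\ldots,\zeta_m$ are algebraically independent.

The group $\Sigma$, acting by permutation of the planes, lies in $G$, normalizes $E$ and centralizes $E_0$. It acts on the $\eta_j$, and hence on the $\zeta_j$, by the same matrices mod $2$ as on the $\chi_j$. So the homomorphism
$$\kappa:\F_2[\delta_2,\delta_3,\zeta_1,\ldots,\zeta_m]\to A_0,\qquad\delta_2\mapsto u^2,\quad\delta_3\mapsto0,\quad\zeta_j\mapsto\chi_j^2$$
is $\Sigma$-equivariant. Finally, define two ideals of $CH^*BG$:
$$\fa_G=\{\alpha\mid\alpha_E=0\},\qquad\fn_G=\{\alpha\mid\alpha_E=0,\ \alpha_T=0\}.$$

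\section{Classes from the conic}

In this section and the next we assume $n_0=1$, and we call the group $K$. Thus $V_0=U$ and $z_j=\chi_j$. Let $d_2$ and $d_3$ be the Chern classes of $\End U$.

The group $K$ acts transitively on $C=\bP(U)$. The stabilizer of a point has Levi subgroup $(\Gm\times\prod_{b\geq1}Sp(V_b))/\mu_2$, which is special. By (A), restriction to the $T$-fixed point with tangent weight $u$ identifies
$$CH^*_K(C)=\Z[u,q_\lambda\mid\lambda\in\Lambda]=R_K\oplus uR_K .$$
Let $\pi$ be the map from $C$ to a point, so that $\pi^*\alpha=\alpha_T$. For $f\in R_K$ define
$$y(f)=\pi_*(uf),\qquad t(f)=\pi_*(f).$$
By (B) and the projection formula,
\begin{equation}\label{proj}
y(f)_T=2f,\qquad t(f)_T=0,\qquad\alpha\,y(f)=y(\alpha_Tf),\qquad\alpha\,t(f)=t(\alpha_Tf).
\end{equation}
Clearly $y(1)=2$ and $t(1)=0$. By \eqref{proj}, a class which vanishes on $T$ annihilates the image of $\pi_*$. In particular $2t(f)=0$, so $t(f)$ depends only on $f$ mod $2$.

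For $K=SO(4)$, $y(\chi_1)$ is up to sign the class of Edidin and Graham \cite{EGquad}. Obtaining the multiplicative relations for such classes from the projection formula follows Field \cite{Field}.

For $b\geq1$ let $W_b=\Hom(U,V_b)$, and for $1\leq i\leq n_b$ put
$$\sigma_{b,i}=c_{4i}\big(W_b-(n_b-i)\End U\big).$$

\begin{proposition}\label{generation}
Every element of $CH^*BK$ is the sum of a polynomial in $d_2$, $d_3$ and the $\sigma_\lambda$ and an element of the image of $\pi_*$.
\end{proposition}

\begin{proof}
For a $K$-scheme $X$, let $\overline{CH}(X)$ be the cokernel of the pushforward $CH^K_*(X\times C)\to CH^K_*(X)$. These groups are again homotopy invariant and have a right exact localization sequence. They vanish when there is an equivariant map $X\to C$, since then $X\times C\to X$ has a section. Let $P\subset CH^*BK$ be the subring generated by $d_2$, $d_3$ and the $\sigma_\lambda$. We must show that $\overline{CH}(pt)$ is generated by $1$ as a $P$-module.

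We use induction on $m$. For $m=0$ we have $K=PGL(2)$, and (C) applies. Otherwise choose $b\geq1$ with $n_b>0$, and put $W=W_b$. The pullback of the symplectic form of $V_b$ along $\phi\in W$ is a multiple $Q(\phi)$ of the form on $U$. This defines a $K$-invariant nondegenerate quadratic form $Q$ on $W$. Divide $W-\{0\}$ into
$$X_1=\{\operatorname{rank}\phi=1\},\qquad X_2=\{\operatorname{rank}\phi=2,\ Q(\phi)=0\},\qquad X_3=\{Q(\phi)\neq0\}.$$

For $l=1,2$ with $l\leq n_b$, let $K_l$ be the group obtained from $K$ by lowering $n_b$ by $l$. Below, $K_l$ is embedded in $K$ so that $V_b$ restricts to the sum of the smaller symplectic space and $l$ copies of $U$. Under such an embedding each of the generators $d_i$ and $\sigma_\lambda$ for $K_l$ is the restriction of the class of the same name for $K$.

On $X_1$ the map $\phi\mapsto\ker\phi$ is an equivariant map to $C$. So $\overline{CH}(X_1)=0$.

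The stratum $X_2$ is empty if $n_b=1$. Otherwise it is a single orbit, by Witt's theorem. The stabilizer of $\phi$ consists of the elements which preserve the isotropic plane $\phi(U)$ and act on it as they act on $U$. This is the semidirect product of $K_2$ with the unipotent radical of a parabolic subgroup of $Sp(V_b)$. By induction, $\overline{CH}(X_2)$ is generated over $P$ by $[X_2]$.

The image of $X_3$ in $\bP(W)$ is also a single orbit. The stabilizer of the line through an isometric embedding $\phi$ is $H=K_1\times\mu_2$, where $\mu_2$ acts by scalars on $\phi(U)$. Hence $X_3=K\times^H\Gm$. Here $K_1$ acts trivially on $\Gm$, while $\mu_2$ acts freely on $\Gm$ and trivially on $C$. So for $Y$ a point or $C$,
$$CH^*_K(X_3\times Y)=CH^*_{K_1}\big((\Gm/\mu_2)\times Y\big)=CH^*_{K_1}(Y),$$
the isomorphism being restriction to $K_1$ and to the point $\phi$. By induction, $\overline{CH}(X_3)$ is generated over $P$ by $[X_3]$.

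In the open set $X_2\cup X_3$, the stratum $X_2$ is the divisor of the invariant function $Q$, so its class is zero. The localization sequences now show that $\overline{CH}(W-\{0\})$ is generated over $P$ by the fundamental class. But this group is the quotient of $\overline{CH}(pt)$ by the ideal generated by $c_{top}(W)=\sigma_{b,n_b}$, which lies in $P$. Induction on the codimension finishes the proof.
\end{proof}

\begin{corollary}\label{structure}
\begin{enumerate}
\item[(i)] For $\alpha\in CH^*BK$, the class $\alpha_E$ lies in $\F_2[\delta_2,\delta_3,\zeta_1,\ldots,\zeta_m]$, and $\alpha_T\equiv\kappa(\alpha_E)$ mod $2$.
\item[(ii)] An element of $R_K$ is of the form $\alpha_T$ if and only if it lies in $A_0$ mod $2$.
\item[(iii)] $\fa_K=y(R_K)+t(R_K)$ and $\fn_K=t(R_K)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The total Chern classes of $\End U$ and $\Hom(U,U_j)$ are
$$1-u^2\quad\mbox{and}\quad1-u^2-2\chi_j+\chi_j^2\qquad\mbox{on }T,$$
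$$1+\delta_2+\delta_3\quad\mbox{and}\quad1+\delta_2+\delta_3+\zeta_j\qquad\mbox{on }E.$$
Let $e_{b,k}$ be the $k$-th elementary symmetric function of the $\zeta_j$ with $j\in B_b$. Then $(\sigma_{b,i})_E$ is the degree $4i$ part of $\sum_ke_{b,k}(1+\delta_2+\delta_3)^{i-k}$, which is $e_{b,i}$. Similarly $(\sigma_{b,i})_T\equiv q_{b,i}^2$ mod $2$. So (i) holds for $d_2$, $d_3$ and the $\sigma_\lambda$, and the restrictions of these classes to $E$ are algebraically independent.

The image of $\pi_*$ is killed by $d_3$, and $(d_3)_E=\delta_3$ is not a zero divisor. So this image lies in $\fa_K$. Its restriction to $T$ is $2R_K$. Now (i) and (ii) follow from Proposition \ref{generation} and Lemma \ref{invariants}(ii).

If $\alpha_E=0$, then the polynomial in Proposition \ref{generation} has even coefficients. Since $2=y(1)$, it follows that $\alpha$ is in the image of $\pi_*$. Together with \eqref{proj} this gives (iii).
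\end{proof}

\section{The torsion classes}

We define an invariant which sees the ideal $\fn_K$. Let $\alpha\in\fa_K$, and let $\beta\in CH^*BK$ be a lift of $\Sq(\alpha)$. Then $\beta_E=\Sq(\alpha_E)=0$, so $\beta_T$ is divisible by $2$. Set
$$\theta(\alpha)=\beta_T/2\ \in\ A/A_0 .$$
Replacing $\beta$ by $\beta+2\gamma$ changes $\beta_T/2$ by $\gamma_T$, which lies in $A_0$ mod $2$ by Corollary \ref{structure}. So $\theta$ is well defined and additive.

\begin{lemma}\label{theta}
For $f\in R_K$, the class $\theta(t(f))$ is represented, degree by degree, by
$$h(f)=\frac{\partial}{\partial u}\left(\frac{\Sq f}{1+u}\right),$$
where the derivative is taken in the variables $u,\chi_1,\ldots,\chi_m$.
\end{lemma}

\begin{proof}
Write $\Sq(f)/(1+u)=g+uh$, where the homogeneous parts of $g$ and $h$ lie in $R_K/2$. Then $h=h(f)$. Since $c(T_C)=1+u$, (D) gives $\Sq t(f)=t(g)+y(h)$. Now apply \eqref{proj}.
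\end{proof}

\begin{proposition}\label{hessian}
For $f\in R_K$ the following are equivalent:
\begin{enumerate}
\item[(a)] $t(f)=0$;
\item[(b)] $\theta(t(f))=0$;
\item[(c)] $f$ lies in $A_1$ mod $2$, that is, $\partial^2f/\partial\chi_i\partial\chi_j\equiv0$ mod $2$ for all $i$ and $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Clearly (a) implies (b).

Assume (b), and work mod $2$. From $\chi_j=a_j(a_j+u)$ we get
$$\Sq(\chi_j)=\varphi_j:=(1+u)\chi_j+\chi_j^2 .$$
Also $\Sq(u^2)=u^2(1+u)^2$, which has zero derivative. Let $F$, $F_i$ and $F_{ij}$ be the images under $\Sq$ of $f$, $\partial f/\partial\chi_i$ and $\partial^2f/\partial\chi_i\partial\chi_j$. The chain rule gives
$$\frac{\partial F}{\partial u}=\sum_i\chi_iF_i,\qquad\frac{\partial F}{\partial\chi_j}=(1+u)F_j,\qquad\frac{\partial F_i}{\partial\chi_j}=(1+u)F_{ij}.$$
Therefore
$$h(f)=\frac{F+(1+u)\sum_i\chi_iF_i}{(1+u)^2}\qquad\mbox{and}\qquad\frac{\partial h(f)}{\partial\chi_j}=\sum_i\chi_iF_{ij}.$$
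By Lemma \ref{theta}, the homogeneous parts of $h(f)$ lie in $A_0$, so the last expression is zero for every $j$.

Each $F_{ij}$ lies in $\F_2[u,\varphi_1,\ldots,\varphi_m]$. Since $\varphi_j$ is a monic quadratic in $\chi_j$ over $\F_2[u]$, the ring $\F_2[u,\chi_1,\ldots,\chi_m]$ is free over this subring on the squarefree monomials in the $\chi_j$. Hence every $F_{ij}$ is zero. As $\Sq$ is injective, (c) follows.

Assume (c). By Lemma \ref{invariants}(iii), Corollary \ref{structure}(ii) and \eqref{proj}, it is enough to prove
$$t\Big(\sum_{j\in B_b}\chi_j^{2k+1}\Big)=0\qquad(b\geq1,\ k\geq0).$$
Fix $j\in B_b$, and let $K'\subset K$ be the stabilizer of the plane $U_j\subset V_b$. It is a group of the same kind as $K$, and we write $t'$ for its pushforward from $C$. The quotient $K/K'$ is the variety $\Omega$ of Lemma \ref{transfer} for $V_b$. So there are transfers $CH^*_{K'}(C)\to CH^*_K(C)$ and $CH^*BK'\to CH^*BK$, and they commute with $\pi_*$. Restricting to $T$ shows that the first sends $\chi_j^{2k+1}$ to the power sum above. Since $\chi_j^2$ is the restriction of $c_4(\Hom(U,U_j))$, we get
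$$t\Big(\sum_{l\in B_b}\chi_l^{2k+1}\Big)=\Tr\,t'(\chi_j^{2k+1})=\Tr\big(c_4(\Hom(U,U_j))^k\,t'(\chi_j)\big).$$
Finally $t'(\chi_j)$ lies in $CH^1BK'$, which is zero because $K'$ is semisimple.
\end{proof}

\section{$CH^*BG$, Generators and Relations}

We return to arbitrary odd $n=n_0$. Let $K\subset G$ be the stabilizer of the plane $U\subset V_0$. The last two sections apply to $K$, with the same $T$, $E$, $A$, $A_0$ and $A_1$. From here on $\Sigma$, $\Lambda$ and $q_\lambda$ refer to $G$.

Lemma \ref{transfer} for $V_0$ gives a map $\Tr:CH^*BK\to CH^*BG$ with
\begin{equation}\label{tr}
\Tr(\alpha|_K)=n\alpha,\qquad(\Tr\beta)_T=\sum_{j\in B_0}w_j(\beta_T).
\end{equation}
Here $w_j$ is the transposition of $0$ and $j$, and $w_0=1$. The $w_j$ are coset representatives for the Weyl group of $K$ in that of $G$.

\begin{lemma}\label{inject}
The kernel and cokernel of $CH^*BG\to R_G$ are killed by a power of $2$. The restriction $CH^*BG\to CH^*BK$ is injective.
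\end{lemma}

\begin{proof}
The full flag variety of $G$ is a tower of projective bundles, and some monomial in the $x_j$ has degree $\pm1$ on it. Let $\beta\in CH^*BT$ be the same monomial in the $2x_j$. It has degree $\pm2^d$, where $d$ is the dimension of the flag variety. Let $\rho$ be the map from the flag variety to a point. For $\alpha\in CH^*BG$ we have $\rho_*(\beta\alpha_T)=\pm2^d\alpha$, and for $f\in R_G$ we have $\rho_*(\beta f)_T=\pm2^df$ by (B). This proves the first statement. A class which vanishes on $K$ is then killed both by $2^d$ and by $n$, so it is zero.
\end{proof}

We therefore regard $CH^*BG$ as a subring of $CH^*BK$.

Let $c_2$ and $c_3$ be the Chern classes of the virtual representation $\Sym^2V_0-\bigwedge^2V_0$ of $G$. Its weights are the $\pm2x_j$ with $j\in B_0$, so
$$(c_2)_T=-4p,\qquad(c_3)_T=0 .$$
On $PGL(U)$ it restricts to $n(\Sym^2U-1)$, so $c_3$ restricts to $nd_3=d_3$ there. By Corollary \ref{structure}(i), $(c_3)_E=\delta_3$. Since $c_3$ kills $\fa_K$, it kills $\Tr(\fa_K)$, and so
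\begin{equation}\label{tra}
\Tr(\fa_K)\subset\fa_G,\qquad\Tr(\fn_K)\subset\fn_G .
\end{equation}

\begin{proposition}\label{descent}
We have $\fn_G=t(R_G)$, and $t$ induces an isomorphism $A^\Sigma/A_1^\Sigma\cong\fn_G$.
\end{proposition}

\begin{proof}
We claim that for $f\in R_K$,
$$\Tr t(f)=t\Big(\sum_{j\in B_0}w_jf\Big).$$
Both sides lie in $\fn_K$, on which $\theta$ is injective by Corollary \ref{structure}(iii) and Proposition \ref{hessian}. So it suffices to compare their images under $\theta$.

Since $\Tr$ commutes with $\Sq$, \eqref{tr} shows that $\theta(\Tr t(f))$ is represented by $\sum_jw_jh(f)$. The group $\Sigma$ fixes $u$ mod $2$ and acts linearly on the $\chi_j$. It therefore commutes with $\partial/\partial u$, with multiplication by $1+u$, and with $\Sq$. Thus $\sum_jw_jh(f)=h(\sum_jw_jf)$, which proves the claim.

If $f\in R_G$, the claim gives $t(f)=t(nf)=\Tr t(f)$, which lies in $\fn_G$. Conversely, an element $\alpha\in\fn_G$ equals $t(f)$ for some $f\in R_K$. Then $\alpha=n\alpha=\Tr t(f)$, which lies in $t(R_G)$ by the claim. The last assertion follows from Proposition \ref{hessian} and Lemma \ref{invariants}(ii).
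\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
We first choose the remaining generators.

By Corollary \ref{structure}(ii), $q_\lambda^2$ comes from $CH^*BK$. By \eqref{tr}, $nq_\lambda^2$ comes from $CH^*BG$, and by Lemma \ref{inject} so does $2^dq_\lambda^2$. Hence we can choose $s_\lambda\in CH^*BG$ with $(s_\lambda)_T=q_\lambda^2$.

By \eqref{tra}, the class $\Tr y(q_I)$ lies in $\fa_G$, and it restricts to $2nq_I$. Twice a class restricting to $2^dq_I$ also lies in $\fa_G$. Hence we can choose $y_I\in\fa_G$ with $(y_I)_T=2q_I$, and we take $y_\emptyset=2$.

Finally put $t_I=t(q_I)$, which lies in $\fn_G$ by Proposition \ref{descent}.

Next we check the relations, working in $CH^*BK$. The classes $c_3$ and $t_J$ vanish on $T$, so they kill $\fa_K$, and in particular they kill $y_I$ and $t_I$. By Corollary \ref{structure}(iii), $y_I=y(q_I)+t(g_I)$ for some $g_I\in R_K$. Since $2t=0$, \eqref{proj} gives
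$$y_Iy_J=2\,y(q_Iq_J)=2\,y(q_{I\cap J}^2\,q_{I\triangle J})=2\,s_{I\cap J}\,y_{I\triangle J}.$$
Also $\tau(\nu_{b,k})=t(\nu_{b,k})$ by \eqref{proj}, and for odd $k$ this is zero by Proposition \ref{hessian}. So there is a homomorphism from the ring $\mathcal R$ presented in the theorem to $CH^*BG$.

To prove that it is bijective we use three facts.

\begin{enumerate}
\item[(1)] For $\alpha\in CH^*BG$, the class $\alpha_E$ lies in $\F_2[\delta_2,\delta_3,\zeta_1,\ldots,\zeta_m]^\Sigma$, by Corollary \ref{structure}(i)\ and because $\Sigma$ normalizes $E$ in $G$. This ring of invariants is a polynomial ring in $\delta_3$ over a subring which $\kappa$ maps isomorphically onto $A_0^\Sigma$. We have $(c_3)_E=\delta_3$, and $\kappa$ sends $(c_2)_E$ and $(s_\lambda)_E$ to the polynomial generators $u^2$ and $q_\lambda^2$ of $A_0^\Sigma$. By induction on the degree, the restrictions of $c_2$, $c_3$ and the $s_\lambda$ generate the ring of invariants. There are $m+2$ of them, so they are algebraically independent.

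\item[(2)] By Lemma \ref{invariants}(i), $R_G$ is a free module with basis the $q_I$ over the polynomial ring on $(c_2)_T$ and the $(s_\lambda)_T$.

\item[(3)] By Proposition \ref{descent} and Lemma \ref{invariants}, $\fn_G$ is the $\F_2[c_2,s_\lambda]$-module with generators $t_I$ and relations $t_\emptyset=0$ and $\tau(\nu_{b,k})=0$.
\end{enumerate}

Let $\alpha\in CH^*BG$. By (1) we can subtract a polynomial in $c_2$, $c_3$ and the $s_\lambda$ to arrange that $\alpha\in\fa_G$. Then $\alpha_T\in2R_G$. By (2) we can subtract a $\Z[c_2,s_\lambda]$-combination of the $y_I$ to arrange that $\alpha\in\fn_G$. By (3), the map $\mathcal R\to CH^*BG$ is surjective.

Using the relations, write any element of $\mathcal R$ as $\alpha_1+\alpha_2+\alpha_3$, where
\begin{itemize}
\item $\alpha_1$ is a $\Z[c_2,s_\lambda]$-combination of $1$ and the $y_I$ with $I\neq\emptyset$;
\item $\alpha_2$ lies in $c_3\,\F_2[c_2,c_3,s_\lambda]$;
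\item $\alpha_3$ is an $\F_2[c_2,s_\lambda]$-combination of the $t_I$.
\end{itemize}
Suppose the sum maps to zero. Restricting to $T$ and using (2) gives $\alpha_1=0$. Restricting to $E$ and using (1) then gives $\alpha_2=0$, and (3) gives $\alpha_3=0$. So the map is injective.
\end{proof}

\section{Cohomology and Chern classes}

We now work over $\C$ and prove Theorem \ref{class}. In this section the groups are replaced by their maximal compact subgroups whenever we integrate over a homogeneous space.

\begin{lemma}\label{top}
The restrictions $H^*(BK,\Z)\to R_K$ and $H^*(BG,\Z)\to R_G$ are surjective.
\end{lemma}

\begin{proof}
The class $u^2$ comes from $-d_2$. Let $B$ be one of the blocks of $K$ other than $\{0\}$, let $l$ be its size, and let $K'$ be the stabilizer of $U_j$ for some $j\in B$. Then $BK'\to BK$ is an oriented bundle with fiber $\mathbb{HP}^{l-1}$. With a suitable orientation, the real four-dimensional representation of $K'$ whose complexification is $U\otimes U_j$ has an Euler class restricting to $\chi_j$.

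Integrate the $(l-1+i)$-th power of this Euler class over the fiber. By the localization formula, the result restricts on $T$ to
$$\pm\sum_{j\in B}\frac{\chi_j^{\,l-1+i}}{\prod_{k\in B,\,k\neq j}(\chi_j-\chi_k)} .$$
Up to sign this is the $i$-th complete symmetric function of the $\chi_j$ with $j\in B$. These functions and $u^2$ generate $R_K$.

Now let $f\in R_G$, and lift it to $H^*(BK,\Z)$. The Becker--Gottlieb transfer of the lift along $G/K\simeq\mathbb{HP}^{n-1}$ restricts to $nf$. As $2f$ comes from the Chow ring and $n$ is odd, $f$ comes from $H^*(BG,\Z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The class map is injective for $T$, and it is injective mod $2$ for $E$. So the kernel for $G$ is contained in $\fn_G$.

Conversely, let $f\in R_G$. The ring $H^*_K(C,\Z)$ is the cohomology of the classifying space of a special group, so it injects into $H^*(BT,\Z)$. By Lemma \ref{top}, the class of $f$ in this ring is pulled back from $BK$. Its pushforward is then zero by the projection formula, so $t(f)$ maps to zero in $H^*(BK,\Z)$. The Becker--Gottlieb transfer shows that its class in $H^*(BG,\Z)$ is killed by $n$. It is also killed by $2$, so it vanishes. The kernel is therefore $\fn_G$, which is the ideal generated by the $t_I$.

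Now let $G=PSp(2n)$ with $n\geq3$. By Lemma \ref{top}, each $q_I$ comes from an integral cohomology class. For $I\neq\emptyset$ it does not come from the Chow ring, since it does not lie in $A_0$ mod $2$. So the class map is not surjective modulo torsion.

The relations $\tau(\nu_k)=0$ begin in codimension $5$, so Theorem \ref{main} gives
$$CH^1BG=0,\qquad CH^2BG=\Z\,c_2,\qquad CH^3BG=\Z/2\cdot c_3\ \oplus\ \Z/2\cdot t_{\{2\}} .$$
In particular the kernel is nonzero in codimension $3$.

For any virtual representation $N$ of $G$ we have $c_1(N)=0$, so by the splitting principle $c_3(N)$ mod $2$ is the degree $3$ part of $\Sq c_2(N)$. If $c_2(N)=a\,c_2$, it follows that $c_3(N)=a\,c_3$. Thus $t_{\{2\}}$ is not a polynomial in Chern classes of representations.
\end{proof}

\end{document}
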